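\documentclass[pre,aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Emergent Elasticity in Amorphous Solids with Contacts that Open}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vector charge theory of amorphous solids assumes that a jammed packing is a linear dielectric of a tensor electromagnetism, and that one tensor controls both its response and its stress correlations. Here we derive the long-wavelength theory from grain-level force balance, for disordered networks of one-sided harmonic contacts at small displacements. The derivation holds in any dimension $d\ge2$, includes the opening of contacts, and uses no expansion in the disorder. It requires that the strongly loaded contacts form a locally rigid skeleton. We prove that the response obeys the dielectric equations with a symmetric positive tensor, and that the stress fluctuations are Gaussian. Their correlator, however, contains a second tensor. The one-tensor formula is an upper bound, attained for independent misfits when no contact opens. For a sheared triangular packing we prove that contact opening produces pinch points that no choice of dielectric tensor reproduces.
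\end{abstract}

\maketitle

\paragraph*{Introduction:}
Jammed grains, emulsions and gels carry frozen stresses whose correlations are long ranged and anisotropic. Nampoothiri \emph{et al.}~\cite{VCT} described them by identifying force balance with the Gauss law of a vector charge theory (VCT). With the stress as the displacement tensor $D$, their central equations are, in three dimensions,
\begin{equation}
\partial_iD_{ij}=\rho_j,\qquad
\epsilon_{iab}\epsilon_{jcd}\partial_a\partial_c(\Lambda D)_{bd}=0 .
\label{vct}
\end{equation}
Let $\Pi({\bf q})$ project onto the symmetric tensors that annihilate ${\bf q}$. The predicted stress correlator is proportional to
\begin{equation}
G({\bf q})=\big(\Pi\Lambda\Pi\big)^{-1},
\label{G}
\end{equation}
where the inverse is taken on the range of $\Pi$. It depends only on the direction of ${\bf q}$, and so has a pinch point at ${\bf q}=0$.

Two assumptions enter this theory: (a) the packing polarizes linearly and locally, and (b) its stresses have a Gaussian Edwards weight~\cite{Edwards} governed by the same $\Lambda$. The theory has since been extended and compared with data on grains and gels~\cite{later}, but $\Lambda$ remains a fitted quantity. Lema\^itre's symmetry argument~\cite{Lemaitre} avoids (a) and (b), but needs isotropy and assumes normal fluctuations. Microscopic calculations of the correlator expand about a crystal at fixed contacts~\cite{Acharya,Maharana}, and Ref.~\cite{Acharya} notes that contact breaking lies outside this linear framework. Effective moduli have also been derived for active tension networks~\cite{Claussen}.

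The closest rigorous results are in stochastic homogenization. For linear, uniformly elliptic equations, fluctuations are Gaussian and involve a fluctuation tensor in addition to the homogenized one~\cite{MO,GM,DGO}. Gu and Mourrat showed that the two need not be proportional~\cite{GM}. The two-tensor structure found below is theirs and that of Ref.~\cite{MO}, but these theorems do not apply to grains. The contact law is nonlinear and not smooth, an open contact has zero stiffness, and the set of open contacts is itself decided by the long-ranged stress field.

In this Letter, we prove (a) for such a system and find the law that replaces (b). Complete proofs are given in the Supplemental Material (SM).

\paragraph*{Force balance with one-sided contacts:}
Grains at ${\bf r}_i\in\mathbb R^d$ are joined by bonds $e=(i,j)$ of length $\ell_e$ and direction ${\bf n}_e$. This reference network is random, stationary and ergodic. No lattice structure, isotropy or mixing rate is assumed. A small displacement $u$ extends a bond by $(Bu)_e={\bf n}_e\cdot({\bf u}_j-{\bf u}_i)$. Forces $f_e$, positive in compression, form a \emph{self-stress} if they balance on every grain, $B^Tf=0$. A bond contributes $f_eM_e$ to the stress, where $M_e=\ell_e{\bf n}_e\otimes{\bf n}_e$.

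A repulsive bond with mean overlap $\bar z_e$ and random misfit $\xi_e$ obeys
\begin{equation}
f_e=\max\{\bar z_e+\xi_e-(Bu)_e,\,0\}.
\label{law}
\end{equation}
We also allow cohesive bonds, for which the maximum is omitted. The misfits are stationary, centered, $C^1$ functions of independent standard Gaussians $g_\alpha$ attached to grains and bonds. They have finite range, and the matrix $J=\partial\xi/\partial g$ has operator norm at most $s$. Examples are \emph{independent misfits}, $\xi_e=sg_e$, and polydispersity, $\xi_e=R(g_i)+R(g_j)$, which includes uniformly distributed radii.

We write $\langle\cdot\rangle$ for the average over $g$ at fixed network, and $[X]$ for the mean density per unit volume of a stationary field $X$. Mechanical equilibrium under Eq.~\eqref{law} minimizes the complementary energy $[\frac12f^2-(\bar z+\xi)f]$ over self-stresses that are nonnegative on repulsive bonds. To obtain a stress-only description, we label the ensemble by its mean forces $m_e$ instead of $\bar z_e$:
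\begin{equation}
\begin{gathered}
f\ \text{minimizes}\ \big[\tfrac12f^2-\xi f\big]\ \text{subject to}\\
B^Tf=0,\quad \langle f_e\rangle=m_e,\quad f_e\ge0\ \text{if repulsive}.
\end{gathered}
\label{ens}
\end{equation}
Every equilibrium with given $\bar z$ solves Eq.~\eqref{ens} for its own $m$. Conversely, Eq.~\eqref{ens} has a unique solution for each stationary self-stress $m$ of the allowed signs with $[m^2]<\infty$, and this solution is a limit of such equilibria (SM, Sec.~2). The \emph{closed network} $A$ consists of the cohesive bonds and those with $f_e>0$. It changes from sample to sample.

Call a bond \emph{strong} if it is cohesive or if $m_e\ge m_0$. We divide space into cells $c$ of unit volume, and let $c^+$ and $c^{++}$ be the blocks of $3^d$ and $5^d$ cells centered on $c$. Our structural assumption is that the strong bonds are locally rigid: for all $c$ and $u$,
\begin{equation}
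\min_{\varrho}\sum_{i\in c^+}|{\bf u}_i-\varrho({\bf r}_i)|^2
\le k_0\!\!\sum_{\substack{e\subset c^{++}\\ \text{strong}}}\!\!(Bu)_e^2 ,
\label{rigid}
\end{equation}
where $\varrho$ runs over infinitesimal rigid motions. An amorphous example is a planar Delaunay network with uniformly nondegenerate triangles and Voronoi edges, with $m_e$ proportional to the length of the Voronoi edge. Strong repulsive bonds can still open, so the closed network need not be rigid. The remaining bonds may be open with any probability.

\paragraph*{Granular solid as a dielectric with frozen polarization:}
For a smooth, compactly supported symmetric tensor field $h$, put $h^L_e=M_e:h({\bf r}_e/L)$. The linear response $v^L$ to extra overlaps $h^L$ is the square-summable self-stress on $A$ that equals $h^L-Bu$ there for some $u$. The coarse-grained stress fluctuation is
\begin{equation}
F_L(h)=L^{-d/2}\sum_eh^L_e\,(f_e-m_e).
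\end{equation}
Fourth-rank tensors are treated as linear maps on symmetric matrices. Our main result is the following.

\stmt{Theorem.} \emph{Assume Eq.~\eqref{rigid} and the bounded geometry stated in SM, Sec.~1. Let $s\le s_0m_0$, where $s_0>0$ depends only on $d$ and the maximal number of bonds per cell. There are nonrandom symmetric tensors $\Lambda>0$ and $N\ge0$ such that, for almost every network, the following hold as $L\to\infty$.}

\emph{(i) Almost surely, the stress of $v^L$ converges weakly on the scale $L$ to $\sigma$, where $\hat\sigma=G\hat h$.}

\emph{(ii) The variables $F_L(h)$ converge jointly, in law and in covariance, to a centered Gaussian field with correlator}
\begin{equation}
C({\bf q})=G({\bf q})\,N\,G({\bf q}).
\label{C}
\end{equation}

\emph{(iii) $C\le s^2G$. For independent misfits,}
\begin{equation}
s^2\,GK_B^{-1}G\ \le\ C\ \le\ s^2G ,
\label{bounds}
\end{equation}
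\emph{where $K_B=[M\otimes M]$ is the Born tensor of the reference network, and $C=s^2G$ if no bond ever opens.}
\medskip

If the cohesive bonds alone satisfy Eq.~\eqref{rigid}, one may take $m_0=\infty$, and the theorem holds at every disorder strength.

Part (i) is Eq.~\eqref{vct}, with $D=\sigma-\Lambda^{-1}h$ and the force density $\rho_j=-\partial_i(\Lambda^{-1}h)_{ij}$ exerted by the swollen region. The Faraday condition is thus a consequence of the contact law. Although Ref.~\cite{VCT} allows a nonsymmetric $\Lambda$, here $\Lambda_{ijkl}=\Lambda_{klij}$.

Part (ii) states that the fluctuating stress obeys
\begin{equation}
\partial_iD_{ij}=0,\qquad
\epsilon_{iab}\epsilon_{jcd}\partial_a\partial_c(\Lambda D-\zeta)_{bd}=0,
\end{equation}
where $\zeta$ is a white noise of covariance $N$. The solid is a dielectric with a frozen random polarization. Assumption (b) is the special case $N\propto\Lambda$. The lower bound in Eq.~\eqref{bounds} excludes stress hyperuniformity, so it supplies for this model the normal fluctuations assumed in Ref.~\cite{Lemaitre}.

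Both tensors have microscopic expressions. Let $\Phi^a$ be the orthogonal projection of the affine field $M_e:a$ onto the stationary self-stresses supported on $A$, and let $\Psi^a=J^T\Phi^a$. Then $\Lambda=K^{-1}$ and $N=\Lambda Q\Lambda$, with
\begin{equation}
a:Kb=[\Phi^a\Phi^b],\qquad
a:Qb=\sum_{n\ge0}\frac{[\Psi^a_n\Psi^b_n]}{n+1}.
\label{KQ}
\end{equation}
Here $\Psi_n$ is the part of $\Psi$ of Hermite degree $n$ in $g$. For independent misfits, the terms with $n\ge1$ arise only from changes of the closed network. They enter the modulus with full weight and the correlations with weight at most one half.

The proof has three steps. First, convexity makes the forces Lipschitz functions of $g$. Gaussian concentration then confines the open strong bonds to finite holes, despite their long-ranged correlations. Second, a div-curl lemma holds on the closed network, even though displacements inside the holes are uncontrolled. Third, the gradient of $F_L$ with respect to $g$ is determined by the linear response, so homogenizing that response gives the fluctuations. This last idea goes back to Naddaf and Spencer~\cite{NS}.

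\paragraph*{Pinch points in sheared packings:}
In two dimensions let ${\bf t}$ be the unit vector normal to ${\bf q}$, and define the quartic forms $\Lambda({\bf t})=\Lambda_{ijkl}t_it_jt_kt_l$ and likewise $N({\bf t})$. Equation~\eqref{C} becomes
\begin{equation}
C_{ijkl}({\bf q})=t_it_jt_kt_l\,\frac{N({\bf t})}{\Lambda({\bf t})^2}.
\label{2d}
\end{equation}
The correlator of Ref.~\cite{VCT} has instead the factor $1/\Lambda'({\bf t})$, with a fitted tensor $\Lambda'$. In an isotropic packing all these forms are constants, so the angular dependence cannot distinguish the two theories. Under shear it can.

\stmt{Proposition.} \emph{Consider a triangular packing of purely repulsive disks with independent misfits, and mean forces $(m_1,m',m')$ along the three lattice directions. Fix $0<s\le s_0m_1$. For all sufficiently large $m'$, the forms $N({\bf t})$ and $\Lambda({\bf t})$ have no common factor. Hence Eq.~\eqref{2d} is not the VCT correlator of any tensor $\Lambda'$, symmetric or not.}
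\medskip

By part (iii), the same lattice with cohesive bonds obeys the one-tensor formula exactly. The failure is therefore caused by contact opening alone.

It occurs even though an Edwards weight is exact on each contact network. In a finite sample, $f$ is the projection of the Gaussian vector $\bar z+sg$ onto a polyhedral cone. The vectors that project to a given face form the orthogonal product of that face and its normal cone~\cite{MT}. Given $A$, the forces thus have the weight $e^{-|f-\bar z|^2/2s^2}$ on the positive self-stresses of $A$. Positivity and the sum over $A$ change the long-wavelength form of this weight.

Equation~\eqref{2d} also shows how to infer elasticity from frozen stresses without assumption (b). Whenever the two forms have no common factor, $\Lambda({\bf t})$ is, up to a constant, the square root of the denominator of the measured angular function.

\paragraph*{Summary and Outlook:}
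We have derived the dielectric equations of amorphous elasticity from a contact law that allows contacts to open, and have shown that the stress is Gaussian at large scales with correlator $GNG$. The VCT correlator is an upper bound whose shape can differ from the true one.

The theorem applies deep in the jammed regime, to frictionless bonds whose directions are held fixed. It does not cover the approach to unjamming, friction, or the prestress terms generated by bond rotation, and it gives no rate of convergence. It describes fluctuations about the mean forces of a given reference network; averaging over networks adds the covariance of $m$. Fitting Eq.~\eqref{2d} to sheared photoelastic packings would test whether the second tensor matters beyond this regime.

\begin{thebibliography}{99}
\bibitem{VCT} J.~N. Nampoothiri, Y. Wang, K. Ramola, J. Zhang, S. Bhattacharjee, and B. Chakraborty, Phys. Rev. Lett. \textbf{125}, 118002 (2020).
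\bibitem{Edwards} S. Henkes and B. Chakraborty, Phys. Rev. E \textbf{79}, 061301 (2009); E. DeGiuli, Phys. Rev. Lett. \textbf{121}, 118001 (2018).
\bibitem{later} J.~N. Nampoothiri \emph{et al.}, Phys. Rev. E \textbf{106}, 065004 (2022); H.~A. Vinutha \emph{et al.}, arXiv:2210.16216; \emph{Stress response of jammed solids: Prestress and screening}, arXiv:2509.14336.
\bibitem{Lemaitre} A. Lema\^itre, J. Chem. Phys. \textbf{149}, 104107 (2018).
\bibitem{Acharya} P. Acharya, S. Sengupta, B. Chakraborty, and K. Ramola, Phys. Rev. Lett. \textbf{124}, 168004 (2020).
\bibitem{Maharana} R. Maharana and K. Ramola, arXiv:2312.09555; R. Maharana \emph{et al.}, arXiv:2402.08738.
\bibitem{Claussen} N.~H. Claussen, F. Brauns, and B.~I. Shraiman, arXiv:2601.14467.
\bibitem{MO} J.-C. Mourrat and F. Otto, Ann. Probab. \textbf{44}, 3207 (2016); J.-C. Mourrat and J. Nolen, arXiv:1502.07440.
\bibitem{GM} Y. Gu and J.-C. Mourrat, arXiv:1601.06408.
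\bibitem{DGO} S. Armstrong, T. Kuusi, and J.-C. Mourrat, arXiv:1602.00512; M. Duerinckx, A. Gloria, and F. Otto, arXiv:1602.01717; M. Duerinckx, J. Fischer, and A. Gloria, arXiv:1910.04088.
\bibitem{NS} A. Naddaf and T. Spencer, Commun. Math. Phys. \textbf{183}, 55 (1997).
\bibitem{MT} M.~B. McCoy and J.~A. Tropp, Discrete Comput. Geom. \textbf{51}, 926 (2014).
\bibitem{Gauss} D. Nualart, \emph{The Malliavin Calculus and Related Topics} (Springer, 2006); I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus} (Cambridge, 2012); M. Ledoux, \emph{The Concentration of Measure Phenomenon} (AMS, 2001).
\bibitem{Kesten} H. Kesten, \emph{Aspects of first passage percolation}, Lecture Notes in Math. \textbf{1180} (Springer, 1986); \'A. Tim\'ar, Proc. Amer. Math. Soc. \textbf{141}, 475 (2013).
\bibitem{homog} L. Tartar, \emph{The General Theory of Homogenization} (Springer, 2009); V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals} (Springer, 1994).
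\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{\large Supplemental Material for\\ ``Emergent Elasticity in Amorphous Solids with Contacts that Open''}

Section~1 fixes the setting and lists the standard results used. Section~2 studies the forces as functions of the disorder, and Section~3 bounds the holes left by open contacts. Section~4 passes from the closed network to the continuum. Section~5 proves part (i) of the Theorem, Section~6 proves parts (ii) and (iii), and Section~7 proves the Proposition.

\subsection*{1. Methods}

\emph{Geometry.} The cells are translates of a parallelepiped and are indexed by $\mathbb Z^d$. Two cells \emph{touch} if their closures meet. The law of the network, including the bond types and $m$, is stationary and ergodic under these translations. Each cell contains a bounded number of grains, and $d+1$ of them span a simplex whose volume is bounded below. Bonds join grains in equal or touching cells. The position ${\bf r}_e$ of a bond is one of its endpoints, chosen by a fixed rule. The symbol $\lesssim$ hides constants independent of $L$.

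\emph{Fields.} For bond fields, $v\cdot w=\sum_ev_ew_e$ and $|v|^2=v\cdot v$. Let $W_A$ be the space of square-summable self-stresses supported on $A$, and $P_A$ the orthogonal projection onto it. Let $\mathcal H$ be the Hilbert space of stationary bond fields with $[f^2]<\infty$.

A field $\gamma$ is \emph{compatible} if $\gamma=Bu$ on $A$ for some displacement $u$, with no condition on its growth. This holds if and only if $w\cdot\gamma=0$ for every finitely supported self-stress $w$ on $A$. Indeed, in that case $B^Tw\mapsto w\cdot\gamma$ is a well-defined linear functional on the loads generated by finitely supported fields on $A$. Any linear extension of it to all finitely supported loads is the required $u$.

We write $X^L\wto X$ if $L^{-d}\sum_e\eta({\bf r}_e/L)X_e^L\to\int\eta X$ for all $\eta\in C_c^\infty$. An ergodic network with independent marks is ergodic. The ergodic theorem therefore gives $X\wto[X]$ almost surely for every integrable stationary $X$.

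\emph{Gaussian calculus}~\cite{Gauss}. Let $\mathbb D$ be the Sobolev space of functions $X(g)$ with $\langle X^2+|\nabla X|^2\rangle<\infty$, where $\nabla=(\partial_\alpha)$ is the gradient in $g$. We use three facts.
\begin{itemize}
\item[(G1)] An $L^2$ limit $X$ of $\lambda$-Lipschitz functions lies in $\mathbb D$, has $|\nabla X|\le\lambda$, and satisfies $\Pr(X\le\langle X\rangle-r)\le e^{-r^2/2\lambda^2}$ for $r>0$.
\item[(G2)] If $X\in\mathbb D$ and $x_0$ is a constant, then $\nabla X=0$ almost surely on $\{X=x_0\}$.
\item[(G3)] Let $g_\mu=\mu g+\sqrt{1-\mu^2}\,g'$, with $g'$ an independent copy of $g$. Then ${\rm Cov}(X,Y)=\int_0^1\langle\nabla X(g)\cdot\nabla Y(g_\mu)\rangle\,d\mu$. In particular ${\rm Var}\,X\le\langle|\nabla X|^2\rangle$. Also $\langle X(g)Y(g_\mu)\rangle=\sum_n\mu^n\langle X_nY_n\rangle$ for $X,Y\in L^2$.
\end{itemize}

\subsection*{2. Contact Forces as Functions of the Disorder}

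The constraints in Eq.~\eqref{ens} define a closed convex subset of $\mathcal H$ that contains $m$. The minimizer is the projection of $\xi$ onto this set, so it exists and is unique.

\stmt{Lemma 1.} \emph{For almost every network and every finitely supported $w$, the variable $w\cdot f$ is an $L^2$ limit of $s|w|$-Lipschitz functions of $g$. Almost surely, $\partial_\alpha f\in W_A$ and $\partial_\alpha(\xi-f)$ is compatible.}

\pf Keep only the sign constraints, and let $f^\beta\in\mathcal H$ minimize
\[
\big[\tfrac12f^2-\xi f\big]+\tfrac\beta2\big[|B^Tf|^2\big]+\tfrac\beta2\big[(\langle f\rangle-m)^2\big].
\]
This minimum is at most that of Eq.~\eqref{ens}. Hence $f^\beta$ is bounded, and every weak limit as $\beta\to\infty$ satisfies the constraints and is optimal. The values of the first bracket converge as well, so $f^\beta\to f$ strongly in $\mathcal H$.

Put $\bar z^\beta=\beta(m-\langle f^\beta\rangle)$, which does not depend on $g$. The optimality condition is the contact law with $\bar z=\bar z^\beta$ and $u=\beta B^Tf^\beta$. Equivalently, $f^\beta$ is a fixed point of
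\[
f\mapsto\big((1-\epsilon-\epsilon\beta BB^T)f+\epsilon(\bar z^\beta+\xi)\big)_+ ,
\]
where the positive part acts on repulsive bonds only. For small $\epsilon>0$, the operator $1-\epsilon-\epsilon\beta BB^T$ has norm at most $1-\epsilon$ on both $\mathcal H$ and $\ell^2$. The iterates starting from zero therefore converge to $f^\beta$ in $\mathcal H$. Each is a finite-range function of $g$. By induction each is $s$-Lipschitz in $\ell^2$, since $(1-\epsilon)s+\epsilon s=s$. Convergence in $\mathcal H$ gives, along a subsequence and for almost every network, convergence on every bond both in $L^2$ and almost surely. This proves the first claim.

By (G1), $|w\cdot\partial_\alpha f|\le s|w|$ for a countable dense set of $w$, so $\partial_\alpha f\in\ell^2$. Differentiating $B^Tf=0$ shows that it is a self-stress. By (G2) it vanishes off $A$.

Let $w$ be a self-stress supported on a finite set $S$. On the event $S\subset A$, the repulsive bonds of $S$ have $f^\beta_e>0$ for large $\beta$ in the subsequence. The contact law then gives $w\cdot(f^\beta-\xi)=w\cdot\bar z^\beta$. So $w\cdot(f-\xi)$ equals the constant $\lim w\cdot\bar z^\beta$ on this event, and (G2) gives $w\cdot\partial_\alpha(f-\xi)=0$ there. There are countably many $S$, each with a finite basis of self-stresses. Thus $\partial_\alpha(\xi-f)$ is compatible.
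\done

\subsection*{3. Holes in the Contact Network}

For a finite set $S$ of strong repulsive bonds, apply (G1) to $\sum_{e\in S}f_e$, whose mean is at least $m_0|S|$. This gives
\begin{equation}
\Pr(\text{all bonds of $S$ are open})\le e^{-|S|m_0^2/2s^2}.
\label{peierls}
\end{equation}

Call a cell $c$ \emph{bad} if $c^{++}$ contains an open strong bond. Among any $n$ cells, at least $n/5^d$ lie in one residue class modulo $5$ and so have disjoint blocks. Let $b_0$ bound the number of bonds in a block. For small $s/m_0$, the $n$ cells are then all bad with probability at most $(b_0e^{-m_0^2/2s^2})^{n/5^d}$. At most $(3^d{\rm e})^n$ sets of $n$ cells contain a given cell and are connected through touching. We fix $s_0$ so that the product of these two bounds is at most ${\rm e}^{-n}$. All clusters of touching bad cells are then finite.

Fill each cluster by adding the cells that it separates from infinity, for paths that cross faces. Let $\partial H$ be the set of cells outside a filled cluster $H$ that touch it. We use the boundary connectivity lemma~\cite{Kesten}: for a finite cluster, $\partial H$ is connected through faces. Each cell of $\partial H$ touches the cluster itself, and so is not bad. It follows that two filled clusters are either nested or do not touch.

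A cluster of $n$ cells whose filling contains or touches $c$ lies within distance $O(n)$ of $c$. Such a cluster exists with probability $O(n^d{\rm e}^{-n})$. Each cell therefore lies in finitely many filled clusters, and we call the maximal ones \emph{holes}. If a hole $H$ comes from a cluster of $n_H$ cells, then its diameter and $|\partial H|$ are both $O(n_H)$. The cells of $\partial H$ lie outside all holes.

Let $n_c$ be the largest $n_H$ among holes that contain or touch $c$, and let $n_c=1$ if there is none. The tail bound and the Borel--Cantelli lemma give the following.

\stmt{Lemma 2.} \emph{The stationary field $n_c$ has an exponential tail, uniformly for $s\le s_0m_0$. Almost surely, $\max_{|c|<L}n_c=O(\log L)$.}

\subsection*{4. Mapping of the Closed Network to the Continuum}

We adapt the extension and div-curl methods of homogenization theory~\cite{homog}. The holes here have no bound on their size, and may contain both loaded bonds and floppy modes.

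Given a displacement $u$, put $\gamma=1_ABu$ and $\varepsilon_c^2=\sum_{e\subset c^{++}}\gamma_e^2$. For $c$ outside the holes, let $\varrho_c$ be the optimal rigid motion in Eq.~\eqref{rigid}. All strong bonds in $c^{++}$ are closed, so $|{\bf u}_i-\varrho_c({\bf r}_i)|\lesssim\varepsilon_c$ on $c^+$. For each hole $H$, let $\varrho_H$ be the rigid motion of one cell of $\partial H$, and set $\varrho_c=\varrho_H$ for $c\in H$. Define
\[
\delta_c=\varepsilon_c+\max_{c'\text{ touching }c}\ \sup_{c^+}|\varrho_c-\varrho_{c'}| .
\]

Suppose that $c$ and $c'$ touch and lie outside the holes. Both rigid motions approximate $u$ on a nondegenerate simplex in $c$. Hence $|\varrho_c-\varrho_{c'}|\lesssim(1+r)(\varepsilon_c+\varepsilon_{c'})$ within distance $r$ of $c$. Summing along a path in $\partial H$ gives, for $c\in\partial H$,
\[
\sup_{c^{++}}|\varrho_c-\varrho_H|^2\lesssim n_H^2\Big(\sum_{c'\in\partial H}\varepsilon_{c'}\Big)^2\lesssim n_H^3\sum_{c'\in\partial H}\varepsilon_{c'}^2 .
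\]
This term affects $\delta$ on $O(n_H)$ cells, and each cell touches boundedly many holes. Write $\|\gamma\|_L^2=L^{-d}\sum_{|{\bf r}_e|<L}\gamma_e^2$. For all large $L$ we obtain $L^{-d}\sum_{|c|<L}\delta_c^2/n_c^4\lesssim\|\gamma\|_{2L}^2$.

Fix $p$ with $2d/(d+2)<p<2$. Lemma~2, H\"older's inequality and the ergodic theorem for $n_c^{4p/(2-p)}$ now give
\begin{equation}
\Big(L^{-d}\sum_{|c|<L}\delta_c^p\Big)^{1/p}\lesssim\|\gamma\|_{2L},\qquad
\Big(L^{-d}\sum_{|c|<L}\delta_c^2\Big)^{1/2}\lesssim(\log L)^2\,\|\gamma\|_{2L}.
\label{ext}
\end{equation}
Almost surely these hold for all large $L$ and all $u$ at once. The first constant is nonrandom and uniform for $s\le s_0m_0$.

Take a smooth periodic partition of unity $\psi_c$, with $\psi_c$ supported in the interior of $c^+$, and put $\tilde U=\sum_c\psi_c\varrho_c$. Let $\nabla^s$ denote the symmetrized spatial gradient, which vanishes on rigid motions. On the cell $c$,
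\begin{equation}
|\tilde U-\varrho_c|+|\nabla^s\tilde U|\lesssim\delta_c .
\label{interp}
\end{equation}

\stmt{Lemma 3.} \emph{The following holds almost surely. Let $v^L$ be self-stresses supported on $A$, and let $\gamma^L=1_ABu^L$. Suppose that $\|v^L\|_{RL}$ and $\|\gamma^L\|_{RL}$ are bounded in $L$ for every $R$. Then along a subsequence there are a divergence-free $\sigma\in L^2_{\rm loc}$, and a field $U\in W^{1,p}_{\rm loc}$ constructed from $u^L$ alone, such that $v^LM\wto\sigma$ and}
\begin{equation}
L^{-d}\sum_e\eta({\bf r}_e/L)\,v_e^L\gamma_e^L\ \to\ -\int\sigma_{ij}U_i\,\partial_j\eta
\qquad\text{for all }\eta\in C_c^\infty .
\label{divcurl}
\end{equation}

\pf The fields $\sigma^L({\bf x})=\sum_{e\in c}v^L_eM_e$, for $L{\bf x}\in c$, are bounded in $L^2_{\rm loc}$. Let $\sigma$ be a weak limit. Testing $B^Tv^L=0$ against slowly varying displacements gives $\partial_i\sigma_{ij}=0$.

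Put $U^L({\bf x})=\tilde U(L{\bf x})/L$. By Eqs.~\eqref{ext} and \eqref{interp}, $\nabla^sU^L$ is bounded in $L^p_{\rm loc}$. We subtract a rigid motion from $u^L$, which leaves $\gamma^L$ unchanged, so that Korn's inequality bounds $U^L$ in $W^{1,p}_{\rm loc}$. By Rellich's theorem and the choice of $p$, a subsequence converges to some $U$ in $L^2_{\rm loc}$.

We now drop the superscript on $u,v,\gamma$. Put $\eta_i=\eta({\bf r}_i/L)$ and $\eta_e=(\eta_i+\eta_j)/2$. Using $\eta_e$ in Eq.~\eqref{divcurl} changes the left side by $O(1/L)$. For any displacement $w$, force balance gives $v\cdot B(\eta w)=0$, that is,
\begin{equation}
\sum_e\eta_ev_e(Bw)_e=-\sum_ev_e(\eta_j-\eta_i)\,{\bf n}_e\cdot\frac{{\bf w}_i+{\bf w}_j}{2}.
\label{parts}
\end{equation}
Split $u=\tilde u+w^0+\sum_Hw^H$. Here $\tilde{\bf u}_i=\varrho_c({\bf r}_i)$ for $i\in c$, the field $w^0$ is supported outside the holes, and $w^H$ is supported in $H$. We treat the three parts in turn.

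Since $|w^0|\lesssim\varepsilon_c$ on $c$, Eq.~\eqref{parts} shows that $w^0$ contributes $O(L^{d-1})$ to $\sum_e\eta_ev_e\gamma_e$.

Each $w^H$ has finite support, so $v\cdot Bw^H=0$. In its contribution we may therefore subtract from $\eta_e$ its value at one point of $H$, which leaves a factor $O(L^{-1}\log L)$. No bond joins two holes. On a closed bond meeting $H$ we thus have $Bw^H=\gamma-B\tilde u-Bw^0$, which is bounded by a constant times the values of $\delta$ at its ends. By the Cauchy--Schwarz inequality and Eq.~\eqref{ext}, all holes together contribute $O(L^{d-1}\log^3L)$.

It remains to treat $\tilde u$. Let $U_c$ be the mean of $U$ over $c/L$. The supremum of an affine function on a cell is controlled by its $L^2$ norm there. With Eq.~\eqref{interp}, this gives for $i\in c$
\[
|\tilde{\bf u}_i/L-U_c|^2\lesssim L^d\int_{c/L}|U^L-U_c|^2+L^{-2}\delta_c^2 .
\]
The average of the right side over $|c|<RL$ tends to zero. Hence $\tilde u/L$ converges to $U$ in mean square, at either end of a bond. Insert $\eta_j-\eta_i=L^{-1}\ell_e\,{\bf n}_e\cdot\partial\eta+O(L^{-2})$ in Eq.~\eqref{parts} and divide by $L^d$. The weak convergence of $\sigma^L$ then gives Eq.~\eqref{divcurl}.
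\done

The limit in Eq.~\eqref{divcurl} vanishes if $U$ is a rigid motion, because $\sigma$ is symmetric and divergence free. It equals $\int\eta\,\sigma:\nabla^sU$ if $\sigma$ is constant.

\stmt{Corollary.} \emph{Almost surely, every square-summable compatible field is orthogonal to $W_A$. Consequently, finitely supported self-stresses are dense in $W_A$, the linear response is unique, and}
\begin{equation}
v^L=P_Ah^L,\qquad \nabla F_L(h)=L^{-d/2}J^Tv^L .
\label{grad}
\end{equation}

\pf Let $v\in W_A$ and $\gamma=1_ABu\in\ell^2$. Apply Lemma~3 to $L^{d/2}v$ and $L^{d/2}u$. The rescaled stress is bounded in $L^2$ and concentrates at the origin, so $\sigma=0$. The left side of Eq.~\eqref{divcurl} tends to $\eta(0)\,v\cdot\gamma$. Thus $v\cdot\gamma=0$. Density and the formula for $v^L$ follow from the criterion for compatibility in Sec.~1. Lemma~1 now gives $\partial_\alpha f=P_A\partial_\alpha\xi$, and the symmetry of $P_A$ gives the gradient formula.
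\done

\subsection*{5. Dielectric Tensor and Stress Response}

Since $\Phi^a$ is the projection of $M:a$, we have $[\Phi^aM]=Ka$, and $K$ is symmetric. A stationary field on $A$ is a self-stress exactly when it is orthogonal to $1_AB\chi$ for all bounded stationary displacements $\chi$. Therefore $\gamma^a=1_AM:a-\Phi^a$ is a limit in $\mathcal H$ of fields $1_AB\chi_n$. Passing to an almost surely convergent subsequence, the criterion of Sec.~1 shows that $\gamma^a$ is compatible.

\emph{Positivity of $K$.} Apply the construction of Sec.~4 to $u=a{\bf r}-\chi_n$, with $n$ fixed. On the cell $c$, the difference $\varrho_c-a{\bf r}$ is $O(1)$ outside the holes and $O(\log L)$ inside them. Hence $U^L\to a{\bf x}$. Equations~\eqref{ext} and \eqref{interp}, weak lower semicontinuity and the ergodic theorem give $|a|^2\lesssim[1_A(M:a-B\chi_n)^2]$. Letting $n\to\infty$,
\begin{equation}
|a|^2\lesssim a:Ka\le a:K_Ba .
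\label{pos}
\end{equation}
So $\Lambda=K^{-1}$ exists and is positive.

\emph{The field $\gamma^a$ has no macroscopic strain.} Apply Lemma~3 to the pair $(\Phi^b,\gamma^a)$. The left side of Eq.~\eqref{divcurl} tends to $[\Phi^b\gamma^a]\int\eta=0$, and $\sigma=Kb$. Thus $Kb:\nabla^sU=0$ for all $b$. By Eq.~\eqref{pos}, every limit $U$ associated with $\gamma^a$ is a rigid motion.

\emph{The field equations.} We have $|v^L|\le|h^L|\lesssim L^{d/2}$, and $h^L-v^L$ is compatible. Along a subsequence, let $\sigma\in L^2(\mathbb R^d)$ be the limiting stress of $v^L$, and let $U$ be the limit associated with $1_A(h^L-v^L)$. Lemma~3 for the pair $(v^L,\gamma^a)$ gives $v^L\gamma^a\wto0$, that is,
\begin{equation}
v^L\Phi^a\wto\sigma:a .
\label{cross}
\end{equation}
Lemma~3 for the pair $(\Phi^a,1_A(h^L-v^L))$ gives $\Phi^a(h^L-v^L)\wto Ka:\nabla^sU$. The ergodic theorem gives $\Phi^ah^L\wto Ka:h$. Combining the three limits,
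\[
\partial_i\sigma_{ij}=0,\qquad \Lambda\sigma=h-\nabla^sU .
\]
In particular $\nabla^sU\in L^2(\mathbb R^d)$. Its Saint-Venant compatibility relations state that $\Pi$ annihilates its Fourier transform. So $\Pi\hat\sigma=\hat\sigma$ and $\Pi\Lambda\hat\sigma=\Pi\hat h$, which means $\hat\sigma=G\hat h$. The limit is unique, so the whole family converges. This proves part (i).

\emph{Strong approximation.} Let $b$ be a smooth compactly supported symmetric tensor field, and put $b_*=\Lambda\sigma$. Since $P_A$ is a projection, $L^{-d}|v^L|^2=L^{-d}v^L\cdot h^L\to\int\sigma:h$. This equals $\int b_*:Kb_*$, because $G\Lambda G=G$. Expanding the square and using Eq.~\eqref{cross} and the ergodic theorem, we get almost surely
\begin{equation}
L^{-d}\sum_e\big(v^L_e-\Phi_e^{b({\bf r}_e/L)}\big)^2\ \to\ \int(b-b_*):K(b-b_*).
\label{strong}
\end{equation}

\subsection*{6. Stress-Stress Correlations}

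We fix a typical network and use the Malliavin--Stein argument~\cite{Gauss}. The almost sure limits needed here also hold in $L^1$ of the Gaussian variables. Indeed, each quantity is dominated by a constant plus a spatial average of a nonnegative integrable stationary field. That average converges almost surely. Its Gaussian mean converges to the same limit, by the ergodic theorem for the network alone. The generalized dominated convergence theorem then applies.

Define
\[
\Gamma_L=\int_0^1\nabla F_L(g)\cdot\nabla F_L(g_\mu)\,d\mu .
\]
Given $\epsilon\in(0,1)$, choose $b$ within $\epsilon$ of $b_*$ in $L^2$. The matrix $J$ is bounded and has finite range, and $b({\bf r}/L)$ varies by $O(1/L)$ over this range. Equations~\eqref{grad} and \eqref{strong} therefore give
\[
\limsup_{L\to\infty}\Big\langle\sum_\alpha\big(\partial_\alpha F_L-L^{-d/2}\Psi_\alpha^{b({\bf r}_\alpha/L)}\big)^2\Big\rangle\lesssim\epsilon^2 .
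\]
Substituting this approximation in both factors changes $\Gamma_L$ by $O(\epsilon)$ in $L^1$ for large $L$. What remains is a weighted spatial average of the stationary fields $\int_0^1\Psi^a_\alpha(g)\Psi^{a'}_\alpha(g_\mu)\,d\mu$. By (G3) their densities are $a:Qa'$, with $Q$ as in Eq.~\eqref{KQ}. The average thus converges to $\int b:Qb$. Letting $\epsilon\to0$, we find that in $L^1$
\[
\Gamma_L\to V=\int b_*:Qb_*=\int\frac{d^dq}{(2\pi)^d}\,\hat h^*:GNG\,\hat h .
\]

By (G3), ${\rm Var}\,F_L=\langle\Gamma_L\rangle\to V$. The same identity shows that $\varphi_L(y)=\langle e^{iyF_L}\rangle$ satisfies
\[
\varphi_L'(y)=-y\langle\Gamma_Le^{iyF_L}\rangle=-yV\varphi_L(y)+o(1),
\]
uniformly for bounded $y$. Hence $\varphi_L(y)\to e^{-Vy^2/2}$. Joint convergence follows because $F_L$ is linear in $h$. This proves part (ii).

For part (iii), apply $\|J\|\le s$ to $\Phi^a$ restricted to large boxes. This gives $[(\Psi^a)^2]\le s^2[(\Phi^a)^2]$, so $Q\le s^2K$ by Eq.~\eqref{KQ}. Thus $N\le s^2\Lambda$ and $C\le s^2G\Lambda G=s^2G$.

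For independent misfits, $\Psi^a=s\Phi^a$. Separating the term $n=0$ in Eq.~\eqref{KQ} gives
\begin{equation}
s^2\big[\langle\Phi^a\rangle^2\big]\ \le\ a:Qa\ \le\ s^2\,a:Ka-\tfrac12s^2\big[{\rm Var}\,\Phi^a\big].
\label{deficit}
\end{equation}
Since $[\langle\Phi^a\rangle M]=Ka$, the projection of $\langle\Phi^a\rangle$ onto the affine fields has squared norm $Ka:K_B^{-1}Ka$. Hence $Q\ge s^2KK_B^{-1}K$, or $N\ge s^2K_B^{-1}$. If no bond ever opens, $\langle\Phi^a\rangle$ is a self-stress on $A$ at least as close to $M:a$ as $\Phi^a$ is. Then $\Phi^a=\langle\Phi^a\rangle$ and $Q=s^2K$. This completes the proof of the Theorem.
\done

\subsection*{7. The Sheared Triangular Packing}

Take $m_0=m_1\le m'$, so that every bond is strong. The mean forces are constant along straight lines and hence form a self-stress. By uniqueness, the ensemble is invariant under all translations of the triangular lattice.

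Let $M_k$, $k=1,2,3$, be the bond tensors of the three families. We describe strains by $a_k=M_k:a$ and stresses by the coefficients in $\sigma=\sum_k\tau_kM_k$. We omit the common density of the families, so that $K_B$ is the identity matrix. Consider any sequence $m'\to\infty$ along which the bounded matrices $K$ and $Q$ converge. We show that the limits are
\begin{equation}
K={\rm diag}(\kappa,1,1),\qquad Q=s^2\,{\rm diag}(\nu\kappa,1,1),\qquad \kappa>0,\quad 0\le\nu<1 .
\label{limit}
\end{equation}

\emph{Families 2 and 3.} Call a hole \emph{special} if it contains an open bond of family 2 or 3. Let $\theta$ be the density of cells in or touching special holes. By Eq.~\eqref{peierls} with $m'$ in place of $m_0$, we have $\theta\lesssim\Pr(n_c>n)+n^2e^{-m'^2/2s^2}$ for every $n$. Lemma~2 gives $\theta\to0$.

Take $u=a{\bf r}-\chi_n$ as in Sec.~5. Let $u'$ equal $\varrho_H$ in each special hole $H$, and $u$ elsewhere. Then $u'-a{\bf r}=O(\log L)$ within distance $L$ of the origin. Extensions telescope along lattice lines, so the average of $Bu'$ over family $k$ is $a_k$. For $k=2,3$, the fields $Bu'$ and $\gamma=1_ABu$ agree on family $k$, except on bonds meeting special holes. There both are bounded by a constant times the local values of $\delta$. We apply H\"older's inequality and Eq.~\eqref{ext}, and then let $n\to\infty$, so that $\gamma\to\Phi^a$. This gives
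\[
|(Ka)_k-a_k|\lesssim\theta^{1-1/p}|a|\to0,\qquad k=2,3 .
\]
So $K$ has the form in Eq.~\eqref{limit}, with $\kappa>0$ by Eq.~\eqref{pos}. If $a_1=0$, then $[(\Phi^a-M:a)^2]=a:(K_B-K)a\to0$. The field $M:a$ does not depend on $g$, so Eq.~\eqref{KQ} gives $a:(Q-s^2K)b\to0$ for all $b$. This fixes every entry of $Q$ except $Q_{11}$.

\emph{Family 1.} Let $p_1$ be the probability that a given bond $e$ of family 1 is open. We claim that $p_1$ stays bounded away from zero.

Suppose instead that $p_1\to0$ along a subsequence. Every finite set of bonds is then closed with probability tending to one. Let $P$ be the projection onto the square-summable self-stresses of the intact lattice, and put $w=P1_e$. This field is nonzero, because $e$ belongs to a wheel self-stress, with force $+1$ on six spokes and $-1$ on their rim. By the Corollary for the intact lattice, $w$ is a limit of finitely supported self-stresses. Each of these lies in $W_A$ with probability tending to one. Hence $P_A1_e=P_Aw\to w$ in mean square. Since $\nabla f_e=sP_A1_e$, the variance bound in (G3) gives $f_e-m_1-s\,w\cdot g\to0$ in $L^2$. So $f_e$ tends to a nondegenerate Gaussian, which contradicts $f_e\ge0$.

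Now take $a=(1,0,0)$. On family 1, $\Phi^a_e$ has mean $K_{11}$ and vanishes with probability at least $p_1$. Its variance is therefore at least $p_1K_{11}^2$. Equation~\eqref{deficit} gives $Q_{11}\le s^2K_{11}(1-p_1K_{11}/2)$. Thus $\nu<1$, and Eq.~\eqref{limit} holds.

\emph{The angular function.} Write ${\bf t}\otimes{\bf t}=\sum_k\tau_k({\bf t})M_k$. Then $\tau_1\propto({\bf t}\times{\bf n}_2)({\bf t}\times{\bf n}_3)$, and similarly for $\tau_2$ and $\tau_3$. In the limit \eqref{limit},
\[
\Lambda({\bf t})=\kappa^{-1}\tau_1^2+\tau_2^2+\tau_3^2,\qquad
N({\bf t})=s^2\big(\nu\kappa^{-1}\tau_1^2+\tau_2^2+\tau_3^2\big).
\]
Since $\nu\ne1$, a common complex zero ${\bf t}\ne0$ requires $\tau_1=0$ and $\tau_2^2+\tau_3^2=0$. The first condition makes ${\bf t}$ a multiple of ${\bf n}_2$ or ${\bf n}_3$. Exactly one of $\tau_2,\tau_3$ is then nonzero, so the second condition fails. The resultant of the two forms is therefore nonzero at every limit point. By continuity it is nonzero for all sufficiently large $m'$.

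Finally, agreement of Eq.~\eqref{2d} with a VCT correlator would require the polynomial identity $\Lambda'({\bf t})N({\bf t})=\Lambda({\bf t})^2$. This is impossible when $N({\bf t})$ and $\Lambda({\bf t})$ have no common factor. The Proposition follows.
\done

\end{document}
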